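# The grading of $\mathrm{Cl}(\mathfrak p)^K$: Cartan's theorem for all symmetric pairs and Kostant's idempotent problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a compact symmetric space $G/K$, the Chevalley map identifies $H^*(G/K)=(\wedge\mathfrak p)^K$ with the algebra $\mathrm{Cl}(\mathfrak p)^K$. We compute the resulting degree operator on $\mathrm{Cl}(\mathfrak p)^K$ in closed form, for every symmetric pair and without using the classification. This proves the Clifford analogue of Cartan's theorem and the relative Kostant conjecture for all symmetric pairs, including the previously excluded pair $(\mathfrak e_6,\mathfrak{sp}_8)$, and sharpens them from filtered to graded statements. We also answer Kostant's question on the location of the idempotents of $\mathrm{Cl}(\mathfrak p)^K$ in cohomology.

## 1. Introduction

Let $G$ be a compact connected Lie group with an involution $\theta$. Let $K$ lie between $G^\theta$ and its identity component $K_0$, and let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the complexified Lie algebra. Fix a $G$- and $\theta$-invariant symmetric form $B$, negative definite on $\operatorname{Lie}G$, and use it to identify spaces with their duals. We use the following notation.

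- $\mathrm{Cl}(\mathfrak p)$ has relations $yz+zy=2B(y,z)$, and $q:\wedge\mathfrak p\to\mathrm{Cl}(\mathfrak p)$ is the Chevalley map.
- $N$ is the *degree operator*, equal to $k$ on $q(\wedge^k\mathfrak p)$.
- $\tau(x)$ is the constant term of $q^{-1}x$, and $\tilde B(\xi,\eta)=\tau(q(\xi)q(\eta))$.
- $\gamma:U(\mathfrak k)\to \mathrm{Cl}(\mathfrak p)$ is the spin homomorphism, and $\lambda=\operatorname{gr}\gamma:S(\mathfrak k)\to\wedge\mathfrak p$.
- $P(\mathfrak g)\subset(\wedge\mathfrak g)^{\mathfrak g}$ is the space of primitive invariants, and $P(\mathfrak p)$ is its projection to $\wedge\mathfrak p$.

### Previous results

Kostant [Ko97] proved that $\mathrm{Cl}(\mathfrak g)^{\mathfrak g}$ is the Clifford algebra on $P(\mathfrak g)$. His conjecture on the Harish-Chandra projection of $P(\mathfrak g)$ was proved by Joseph [J] and Alekseev–Moreau [AM], after Bazlov had settled type $A$. Han [H] studied the pairs whose spin module is primary.

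Calvert, Nishiyama and Pandžić [CNP] described $(\wedge\mathfrak p)^K$ for the classical symmetric spaces, and $\mathrm{Cl}(\mathfrak p)^K$ in equal and almost equal rank.

The best result known to me is due to Calvert, Grizelj, Krutov and Pandžić [CGKP2]. They assume that $G$ is simple and $(\mathfrak g,\mathfrak k)\ne(\mathfrak e_6,\mathfrak{sp}_8)$. They prove that $\mathrm{Cl}(\mathfrak p)^{\mathfrak k}$ is the tensor product of $\mathrm{Cl}(P(\mathfrak p),\tilde B)$ with the algebra of isotypic projections of the spin module. They also prove a relative Kostant conjecture: the Harish-Chandra projections respect the principal filtration. Their proof uses the classification to divide the pairs into four classes, and $(\mathfrak e_6,\mathfrak{sp}_8)$ belongs to none of them.

In a 2004 message printed in [CNP], Kostant posed the problem of locating the isotypic projections in $(\wedge\mathfrak p)^K$. He suggested that in the Hermitian case they are the Schubert classes, and [CNP] notes that they are not. For complex Grassmannians, [CGKP1] relates them to the images of Schur polynomials under $\gamma$. These images are not homogeneous, so this does not yet identify the projections as cohomology classes.

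### Statement of the results

Let $\mathfrak t$ be a Cartan subalgebra of $\mathfrak k$, let $\mathfrak a=\mathfrak p^{\mathfrak t}$, and put $\mathfrak h=\mathfrak t\oplus\mathfrak a$. Let $W_{\mathfrak k}\subset W_K\subset W$ be the Weyl groups of $\mathfrak k$, of $K$, and of the root system of $(\mathfrak g,\mathfrak t)$.

Fix positive roots $\Delta^+_{\mathfrak k}$. Let $\mathcal C$ be the set of $\theta$-stable positive systems of $(\mathfrak g,\mathfrak h)$ compatible with $\Delta_{\mathfrak k}^+$, so $|\mathcal C|=[W:W_{\mathfrak k}]$. Each $c\in\mathcal C$ gives:

- a half sum $\rho_c\in\mathfrak t^*$ and a decomposition $\mathfrak p=\mathfrak p_c^-\oplus\mathfrak a\oplus\mathfrak p_c^+$;
- the simple $\mathfrak k$-module $E_c$ of highest weight $\rho_c-\rho_{\mathfrak k}$, and the number $\mu_c=\dim E_c/\sum_{c'}\dim E_{c'}$;
- the set $\Psi_c$ of simple roots $\beta$ of $c$ that are noncompact imaginary, meaning $\theta\beta=\beta$ and $\mathfrak g_\beta\subset\mathfrak p$;
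- the Harish-Chandra projection $x\mapsto x_c\in \mathrm{Cl}(\mathfrak a)$ along $\mathfrak p_c^-\mathrm{Cl}(\mathfrak p)+\mathrm{Cl}(\mathfrak p)\mathfrak p_c^+$.

As recalled in §2, the map $x\mapsto(x_c)_c$ is an algebra isomorphism
$$\mathrm{Cl}(\mathfrak p)^{\mathfrak k}\cong \mathrm{Cl}(\mathfrak a)\otimes\mathbb C^{\mathcal C}.\tag{1}$$
We treat it as an identification. The indicator function of $c$ is the isotypic projection $\pi_c$. We identify $S(\mathfrak k)^{\mathfrak k}$ with $\mathbb C[\mathfrak t^*]^{W_{\mathfrak k}}$, and for $f$ in this algebra we put $\operatorname{ev}f=\sum_cf(\rho_c)\pi_c$.

**The operator $D$.** Write $2\rho_c=\sum n_i\alpha_i$ in the simple roots of $c$. Define
$$Q_cx=\sum_i n_i\langle x,\alpha_i^\vee\rangle\alpha_i\quad(x\in\mathfrak h),\qquad M_c=\sqrt{1+4Q_c}.$$
The symmetric operator $Q_c$ equals $\operatorname{ad}f\operatorname{ad}e$ for the principal $\mathfrak{sl}_2$ of the Langlands dual $\mathfrak g^\vee$. Hence $M_c=2m+1$ on $\mathfrak h_m$, the zero weight space of the sum of the simple $(2m+1)$-dimensional $\mathfrak{sl}_2$-submodules of $\mathfrak g^\vee$.

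The restriction $M=M_c|_{\mathfrak a}$ does not depend on $c$ (§2). Extend $M$ to a derivation of $\wedge\mathfrak a$, and let $D$ be its transport to $\mathrm{Cl}(\mathfrak a)$ by $q$.

**The operator $L$.** For $\beta\in\Psi_c$ and $\alpha\in\Delta_{\mathfrak k}^+$, let $\beta-l_\alpha\alpha,\dots,\beta+u_\alpha\alpha$ be the $\alpha$-string of weights of $\mathfrak p$ through $\beta$. Put
$$r_c(\beta)=\prod_{\alpha\in\Delta_{\mathfrak k}^+}\prod_{j=1}^{u_\alpha}\frac{\langle\rho_c,\alpha^\vee\rangle+j}{\langle\rho_c,\alpha^\vee\rangle+j-l_\alpha-1},\qquad (LF)(c)=\sum_{\beta\in\Psi_c}r_c(\beta)\bigl(F(c)-F(s_\beta c)\bigr).$$
We will see that the denominators do not vanish.

**Theorem A.** *For every compact symmetric pair, the degree operator on $\mathrm{Cl}(\mathfrak p)^{\mathfrak k}$ is*
$$N=D\otimes1+1\otimes L .$$

**Theorem B.** *For every compact symmetric pair $(G,K)$:*

*(a) We have $q(P(\mathfrak p))=\mathfrak a\otimes1$. The primitives of degree $2m+1$ correspond to $(\mathfrak a\cap\mathfrak h_m)\otimes 1$.*

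*(b) The form $\tilde B$ is nondegenerate on $P(\mathfrak p)$. The maps $q$ and $\operatorname{ev}$ induce an isomorphism of filtered algebras*
$$\mathrm{Cl}(P(\mathfrak p),\tilde B)\otimes\mathbb C[\mathfrak t^*]^{W_K}/I_\rho\ \cong\ \mathrm{Cl}(\mathfrak p)^K .$$
*Here $I_\rho$ is generated by the $W$-invariants vanishing at the $\rho_c$. Primitives keep their degrees, and polynomial degrees are doubled.*

*(c) For pairwise $\tilde B$-orthogonal $\phi_1,\dots,\phi_k\in P(\mathfrak p)$ and any $\eta\in\lambda(S(\mathfrak k)^{\mathfrak k})$,*
$$q(\phi_1\wedge\dots\wedge\phi_k\wedge\eta)=q(\phi_1)\cdots q(\phi_k)\,q(\eta).$$

**Theorem C.** *(a) If $f\in\mathbb C[\mathfrak t^*]^{W_{\mathfrak k}}$ is homogeneous of degree $j$, then*
$$q(\lambda(f))=\binom{L/2}{j}\operatorname{ev}f.$$
*Choose homogeneous $f_i$ such that the $\lambda(f_i)$ form a $\tilde B$-orthonormal basis of $\lambda(S(\mathfrak k)^{\mathfrak k})$. Then*
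$$q^{-1}(\pi_c)=\mu_c\sum_i\Bigl[\tbinom{L/2}{\deg f_i}\operatorname{ev}f_i\Bigr](c)\;\lambda(f_i).$$

*(b) Let $G/K$ be Hermitian of compact type. Let $\omega$ be the Kähler class and $\Lambda$ the dual Lefschetz operator, normalized as in §6. Write $e^\omega=\sum_c\sigma_c$, where $\sigma_c$ is a multiple of the Schubert class indexed by $c$. Then*
$$q^{-1}(\pi_c)=e^{\Lambda/2}\bigl(e^{-\omega}\wedge\sigma_c\bigr).$$

So Kostant's suggestion becomes correct after applying one fixed element of the Lefschetz $SL_2$. Theorem D in §6 gives a determinantal formula for the idempotents of the real, complex and quaternionic Grassmannians of [CNP].

**What is new.** To my knowledge, Theorems A (outside the group case), C and D are new. Theorem B is new for $(\mathfrak e_6,\mathfrak{sp}_8)$. For the pairs treated in [CGKP2], it gives a uniform proof, and parts (a) and (c) refine the filtered statements to exact graded ones. The group case of the Kostant conjecture is an input to the proof.

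## 2. Preliminaries

### Roots

We use the standard facts on folding root systems [Ca, Ch. 13]. No root of $(\mathfrak g,\mathfrak h)$ vanishes on $\mathfrak t$. The roots whose restrictions $\bar\beta=(\beta+\theta\beta)/2$ lie on a given ray form a *block* of one of three types:

1. $\{\beta\}$, with $\theta\beta=\beta$;
2. $\{\beta,\theta\beta\}$, the positive roots of a subalgebra $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$;
3. $\{\beta,\beta+\theta\beta,\theta\beta\}$, the positive roots of a subalgebra $\mathfrak{sl}_3$, with $\mathfrak g_{\beta+\theta\beta}\subset\mathfrak p$.

In types 2 and 3 the ray contains exactly one root of $\mathfrak k$, namely $\bar\beta$. The nonzero weights of $\mathfrak p$ have multiplicity one.

If $\beta\in\Psi_c$, then $s_\beta c\in\mathcal C$ and $\rho_{s_\beta c}=\rho_c-\beta$. These moves connect $\mathcal C$, because the $\mathfrak k$-dominant chamber is convex and the walls meeting its interior come from noncompact blocks of type 1.

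The operator $Q_c$ commutes with $\theta$, so it preserves $\mathfrak a$. Also $Q_{s_\beta c}=s_\beta Q_cs_\beta$, and $s_\beta$ fixes $\mathfrak a$ pointwise. Hence $M$ is independent of $c$.

### The spin module

Let $*$ be the antilinear anti-automorphism of $\mathrm{Cl}(\mathfrak p)$ fixing $\mathfrak p\cap i\operatorname{Lie}G$. The inner product $\langle x,x'\rangle=\tau(x'^*x)$ is positive definite, and distinct degrees are orthogonal. Under left multiplication, $S=\mathrm{Cl}(\mathfrak p)$ is a faithful $*$-representation, and a unitary $\mathfrak k$-module via $\gamma$.

Take an orthonormal weight basis $\{z\}$ of $\mathfrak p_c^+$ and put $\epsilon_c=\prod_z\frac12zz^*$. This is a self-adjoint idempotent commuting with $\mathfrak a$. Since $\mathfrak p_c^+\epsilon_c=0=\epsilon_c\mathfrak p_c^-$, we have
$$\epsilon_cx\epsilon_c=x_c\epsilon_c.$$

By Parthasarathy's lemma ([P], [HP, §2.3.6]), each spin module is the sum of the $E_c$, each with multiplicity $2^{\lfloor\dim\mathfrak a/2\rfloor}$. The image of $\epsilon_c$ in a spin module has exactly this dimension, and consists of highest weight vectors of weight $\rho_c-\rho_{\mathfrak k}$. Therefore $H_c=\epsilon_cS$ is the space of all such vectors in $S$, and
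$$S=\bigoplus_cE_c\otimes H_c .$$
We identify $H_c$ with $v_c\otimes H_c$, where $v_c\in E_c$ is a unit highest weight vector.

An invariant $x$ acts on $E_c\otimes H_c$ as $1\otimes x_c$, and $\mathrm{Cl}(\mathfrak a)$ acts faithfully on $H_c$. So (1) is an injective homomorphism preserving $*$ and parity.

Let $\operatorname{Av}$ denote averaging over $K_0$. For $a\in \mathrm{Cl}(\mathfrak a)$, the element $a\epsilon_c$ acts on $E_c\otimes H_c$ as the projection onto $v_c$ tensored with $a$. It kills the other summands. Schur's lemma gives
$$a\otimes\pi_c=\dim E_c\cdot\operatorname{Av}(a\epsilon_c),\qquad\text{and hence}\qquad \tau(a\otimes\pi_c)=\mu_c\,\tau(a).\tag{2}$$
In particular (1) is surjective.

### Three cited theorems

**(K) The Kostant conjecture** ([J]; [AM, §§3–4], which includes this graded form). For any positive system, the Harish-Chandra projection $\mathrm{Cl}(\mathfrak g)\to \mathrm{Cl}(\mathfrak h)$, composed with $q$, maps the primitives of degree $2m+1$ onto $\mathfrak h_m$. This is stated for simple $\mathfrak g$. The reductive case follows by direct sums, the centre consisting of primitives of degree 1.

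**(C) Cartan's theorem** ([GHV, X.4]; see also [CNP, §3]). The space $P^-=P(\mathfrak g)^{-\theta}$ has dimension $\dim\mathfrak a$, and
$$(\wedge\mathfrak p)^{\mathfrak k}\cong\wedge P^-\otimes\lambda(S(\mathfrak k)^{\mathfrak k}).$$
Averaging over $G$ is an algebra homomorphism $(\wedge\mathfrak p)^{\mathfrak k}\to(\wedge\mathfrak g)^{\mathfrak g}$, namely the pullback $H^*(G/K_0)\to H^*(G)$. Its image is $\wedge P^-$.

**(E) The extremal projector** [AST]. Let $\mathfrak l$ be reductive, with positive roots $\alpha_1,\dots,\alpha_\ell$ in a *normal order*: a root that is a sum of two positive roots lies between them. With root $\mathfrak{sl}_2$-triples $(e_\alpha,\alpha^\vee,f_\alpha)$, put
$$p_\alpha(h)=\sum_{j\ge0}\frac{(-1)^jf_\alpha^je_\alpha^j}{j!\,(h+1)\cdots(h+j)},\qquad p^{\mathfrak l}(\zeta)=p_{\alpha_1}(\langle\zeta,\alpha_1^\vee\rangle)\cdots p_{\alpha_\ell}(\langle\zeta,\alpha_\ell^\vee\rangle).$$
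Suppose $\zeta-\rho_{\mathfrak l}$ is dominant. On the $(\zeta-\rho_{\mathfrak l})$-weight space of a finite-dimensional unitary module, $p^{\mathfrak l}(\zeta)$ is the orthogonal projection onto the highest weight vectors.

## 3. Two facts about the extremal projector

We will also apply $p^{\mathfrak l}(\zeta)$ to other weight spaces. Take a weight vector in a simple $\mathfrak{sl}_2$-module, with $u$ weights above it and $l$ below it. Then $f^je^j$ acts on it by $u(u-1)\cdots(u-j+1)\,(l+1)\cdots(l+j)$. By the Chu–Vandermonde identity, $p_\alpha(h)$ acts on it by
$${}_2F_1(-u,l+1;h+1;1)=\prod_{j=1}^u\frac{h+j-l-1}{h+j}.\tag{3}$$

The next lemma is a form of the known relation between contravariant forms and shifted extremal projectors; see Mudrov [M].

**Lemma 1.** *Let $V,E$ be finite-dimensional $\mathfrak l$-modules, $y\in V$, and $v\in E$ a highest weight vector. Let $\mathfrak n^-$ be the span of the $f_\alpha$. Then*
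$$p^{\mathfrak l}(\zeta)(y\otimes v)\equiv(p^{\mathfrak l}(\zeta)y)\otimes v\pmod{V\otimes\mathfrak n^-E}.$$

*Proof.* By normality, $e_{\alpha_1},\dots,e_{\alpha_i},f_{\alpha_{i+1}},\dots,f_{\alpha_\ell}$ span a subalgebra $\mathfrak u_i$. Put $Z_i=\mathfrak u_iU(\mathfrak u_i)v$. By PBW, $Z_i$ is spanned by the nonempty words in $f_{\alpha_{i+1}},\dots,f_{\alpha_\ell}$ applied to $v$. Thus $0=Z_\ell\subset\dots\subset Z_0\subset\mathfrak n^-E$.

The element $e_{\alpha_i}$ kills $v$ and preserves $Z_i$. The element $f_{\alpha_i}$ preserves $Z_{i-1}$ and sends $v$ into it. So $p_{\alpha_i}(h)$ maps $y\otimes v+V\otimes Z_i$ into $p_{\alpha_i}(h)y\otimes v+V\otimes Z_{i-1}$. Apply this for $i=\ell,\dots,1$. ∎

## 4. Proof of Theorem A

Let $y_1,\dots,y_d$ be a self-adjoint orthonormal basis of $\mathfrak p$. For $x$ of parity $|x|$, a check on monomials gives
$$(d-2N)x=(-1)^{|x|}\sum_by_bxy_b.\tag{4}$$
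We compute the right side on $H_c$, for invariant $x$, by writing $x=\sum_{c'}x\pi_{c'}$.

### Step 1. Only neighbouring chambers interact

**Lemma 2.** *If $c\ne c'$ and $\nu=\rho_c-\rho_{c'}$ is a weight of $\mathfrak p$, then $\nu\in\Psi_c$ and $c'=s_\nu c$.*

*Proof.* Let $\beta$ be any root with $\bar\beta=\nu$. From $\|\rho_c\|=\|\rho_c-\nu\|$ we get $2B(\rho_c,\beta)=\|\nu\|^2$. Hence the integer $\langle\rho_c,\beta^\vee\rangle$ equals $\|\nu\|^2/\|\beta\|^2\in(0,1]$, so it is $1$.

Thus $\beta=\nu$, this root is simple for $c$, and $\rho_{c'}=s_\beta\rho_c$. Since $\beta$ is the only root restricting to $\nu$, we have $\mathfrak g_\beta\subset\mathfrak p$. ∎

If $\beta\in\Psi_c$, $c'=s_\beta c$, and $z\in\mathfrak p_\beta$ is a unit vector, the definition of the idempotents gives
$$z\epsilon_{c'}=\epsilon_cz,\qquad z\epsilon_{c'}z^*=2\epsilon_c.\tag{5}$$

**Lemma 3.** *Let $c,c'\in\mathcal C$ and $\nu=\rho_c-\rho_{c'}$. Let $\{z_i\}$ be an orthonormal basis of $\mathfrak p_\nu$, possibly empty. Then $R=p^{\mathfrak k}(\rho_c)|_{\mathfrak p_\nu}$ is positive definite. For $x\in \mathrm{Cl}(\mathfrak p)^{\mathfrak k}$ and $\psi\in H_c$,*
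$$\sum_by_b\,x\pi_{c'}\,y_b\,\psi=\sum_i\epsilon_c\,(R^{-1}z_i)\,x_{c'}\,\epsilon_{c'}z_i^*\,\psi .\tag{6}$$

*Proof.* Let $\mathcal H\subset\mathfrak p\otimes E_{c'}$ be the space of highest weight vectors of weight $\rho_c-\rho_{\mathfrak k}$. Define $J:\mathfrak p_\nu\to\mathcal H$ by letting $Jz$ be the orthogonal projection of $z\otimes v_{c'}$. The adjoint $J^*$ takes the coefficient of $v_{c'}$. By (E) and Lemma 1, $J^*J=R$.

The map $J$ is surjective. Indeed, a vector of $\mathcal H$ killed by $J^*$ is orthogonal to $\mathfrak p\otimes v_{c'}$ and to $\mathfrak n_{\mathfrak k}^-(\mathfrak p\otimes E_{c'})$, and these two spaces span $\mathfrak p\otimes E_{c'}$.

Clifford multiplication $\mathsf m:\mathfrak p\otimes S\to S$ is $\mathfrak k$-equivariant, so it commutes with projection onto the highest weight vectors of a given weight. Hence
$$\mathsf m(Jz\otimes\psi')=\epsilon_cz\psi'\qquad(z\in\mathfrak p_\nu,\ \psi'\in H_{c'}).\tag{7}$$
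For $0\neq z\in\mathfrak p_\nu$ we have $\epsilon_cz\epsilon_{c'}\ne0$. This is clear if $c=c'$, and follows from Lemma 2 and (5) otherwise. So $J$ is bijective, $R$ is positive definite, and $(J^*)^{-1}=JR^{-1}$.

By equivariance, $\Xi=\sum_by_b\otimes\pi_{c'}y_b\psi$ lies in $\mathcal H\otimes H_{c'}$. For any orthonormal basis $\{z\}$ of $\mathfrak p$ we have $\sum y_b\otimes y_b=\sum z\otimes z^*$. Therefore $(J^*\otimes1)\Xi=\sum_iz_i\otimes\epsilon_{c'}z_i^*\psi$, and so
$$\Xi=\sum_iJR^{-1}z_i\otimes\epsilon_{c'}z_i^*\psi .$$
The left side of (6) is $\mathsf m((1\otimes x)\Xi)$. Since $x$ acts on $H_{c'}$ by $x_{c'}$, formula (7) gives (6). ∎

### Step 2. The form of $N$

Suppose $c'=s_\beta c$ with $\beta\in\Psi_c$. Then $\mathfrak p_\beta$ is a line, and $\beta$ is not proportional to any $\alpha\in\Delta_{\mathfrak k}^+$. So the $\mathfrak{sl}_2$-module $\bigoplus_j\mathfrak p_{\beta+j\alpha}$ has weight multiplicities at most one, with all weights of the same parity. It is therefore simple.

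By (3), $R$ is the reciprocal of the product defining $r_c(\beta)$. Since $R>0$, that product is finite and positive. By (5), the right side of (6) equals $2(-1)^{|x|}r_c(\beta)x_{c'}\psi$.

For $c'=c$, put $T_c=(p^{\mathfrak k}(\rho_c)|_{\mathfrak a})^{-1}$, and let $\{a_i\}$ be a self-adjoint orthonormal basis of $\mathfrak a$. Summing (6) over $c'$ and using (4), we obtain
$$d\,x_c-2(Nx)_c=(-1)^{|x|}\sum_i(T_ca_i)\,x_c\,a_i+2\sum_{\beta\in\Psi_c}r_c(\beta)\,x_{s_\beta c}.\tag{8}$$

Take $x=1$. The degree two part of (8) says that the matrix of $T_c$ is symmetric. The constant part says
$$d=\operatorname{tr}T_c+2\sum_{\beta\in\Psi_c} r_c(\beta).\tag{9}$$
Since $T_c$ is also Hermitian, its matrix is real symmetric. We may thus assume $T_ca_i=d_ia_i$. For a monomial $a_I$,
$$(-1)^{|I|}\sum_id_i\,a_ia_Ia_i=\Bigl(\operatorname{tr}T_c-2\sum_{i\in I}d_i\Bigr)a_I .$$
Substituting this and (9) into (8) yields
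$$(Nx)_c=D_{T_c}x_c+\sum_{\beta\in\Psi_c}r_c(\beta)\,(x_c-x_{s_\beta c}),\tag{10}$$
where $D_{T_c}$ is built from $T_c$ as $D$ is from $M$. It remains to prove $T_c=M$.

### Step 3. The group case

Apply (10) to $G\times G$ with the swap involution, using the positive system $c$ on both factors. For this pair $\mathfrak p\cong\mathfrak g$ and $\mathfrak a\cong\mathfrak h$ isometrically. There is one chamber, there are no imaginary roots, and the restricted half sum is $2\rho_c$.

So the degree operator of $\mathrm{Cl}(\mathfrak g)^{\mathfrak g}\cong \mathrm{Cl}(\mathfrak h)$ acts on $\mathfrak h$ as the inverse of $p^{\mathfrak g}(2\rho_c)|_{\mathfrak h}$. By (K) it acts as $M_c$. Hence, for any normal order on $c$,
$$p^{\mathfrak g}(2\rho_c)|_{\mathfrak h}=M_c^{-1}.\tag{11}$$

### Step 4. Folding

We show that $p^{\mathfrak g}(2\rho_c)$ and $p^{\mathfrak k}(\rho_c)$ agree on $\mathfrak a$.

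Choose a generic $\xi\in\mathfrak t\cap i\operatorname{Lie}G$, and order the blocks of $c$ by the slope $B(\beta,\xi)/B(\beta,\rho_c)$. Order each block as listed in §2. The slope of a sum of roots from different blocks lies strictly between their slopes. We thus obtain compatible normal orders on $c$ and on $\Delta^+_{\mathfrak k}$.

It suffices to show that, for each block, the corresponding factors of the two products preserve $\mathfrak a$ and agree on it. All these factors fix $\mathfrak a\cap\ker\beta$, because the root vectors involved commute with it. This settles type 1.

In types 2 and 3 it remains to consider the vector $\beta-\beta'$, where $\beta'=\theta\beta$. Put $t=\langle\rho_c,\beta^\vee\rangle=\langle\rho_c,\beta'^\vee\rangle$. For a root $\delta$ of $\mathfrak g$ and $x\in\mathfrak h$,
$$p_\delta(h)x=x-\frac{\langle x,\delta^\vee\rangle}{h+1}\,\delta .$$

*Type 2.* The product $p_\beta(2t)p_{\beta'}(2t)$ multiplies $\beta-\beta'$ by $\frac{2t-1}{2t+1}$. On the side of $\mathfrak k$, we have $\|\bar\beta\|^2=\|\beta\|^2/2$, so $\langle\rho_c,\bar\beta^\vee\rangle=2t$. The vector $\beta-\beta'$ has weight zero in a simple 3-dimensional module. Formula (3) with $u=l=1$ gives the same scalar.

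*Type 3.* Applying $p_{\beta'}(2t)$, $p_{\beta+\beta'}(4t)$ and $p_\beta(2t)$ in turn gives
$$\begin{aligned}\beta-\beta'&\longmapsto\beta-\frac{2t-2}{2t+1}\beta'\\&\longmapsto\frac{4t-1}{(2t+1)(4t+1)}\bigl((2t+2)\beta-(2t-1)\beta'\bigr)\\&\longmapsto\frac{(2t-1)(4t-1)}{(2t+1)(4t+1)}(\beta-\beta').\end{aligned}$$
On the side of $\mathfrak k$, we have $\|\bar\beta\|^2=\|\beta\|^2/4$, so $\langle\rho_c,\bar\beta^\vee\rangle=4t$. The vector $\beta-\beta'$ has weight zero in the simple 5-dimensional module $\mathfrak p\cap\mathfrak{sl}_3$. Formula (3) with $u=l=2$ gives $\frac{(4t-2)(4t-1)}{(4t+1)(4t+2)}$, which is the same scalar.

By (11), $T_c=M$. Now (10) is Theorem A. ∎

## 5. Proof of Theorem B

**Factorization.** Let $\{a_i\}$ be a self-adjoint orthonormal eigenbasis of $M$, with eigenvalues $d_i$. By Theorem A, $\phi_i=q^{-1}(a_i\otimes1)$ is homogeneous of degree $d_i$. Let $P'$ be the span of the $\phi_i$. Again by Theorem A, $\mathcal A=q^{-1}(1\otimes\mathbb C^{\mathcal C})$ is a graded subspace, and it is even.

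Let $\eta\in\mathcal A$ be homogeneous and $I=\{i_1<\dots<i_k\}$. By Theorem A, the product $q(\phi_{i_1})\cdots q(\phi_{i_k})q(\eta)$ is homogeneous of degree $\sum_{i\in I}d_i+\deg\eta$. The component of a Clifford product in this degree is the wedge product. Hence
$$q(\phi_{i_1})\cdots q(\phi_{i_k})\,q(\eta)=q(\phi_I\wedge\eta),\qquad \phi_I=\phi_{i_1}\wedge\dots\wedge\phi_{i_k}.\tag{12}$$
In particular, wedge multiplication $\wedge P'\otimes\mathcal A\to(\wedge\mathfrak p)^{\mathfrak k}$ is bijective.

**The even factor.** Let $f\in\mathbb C[\mathfrak t^*]^{W_{\mathfrak k}}$ have degree at most $j$, with degree $j$ part $f_j$. Under the Harish-Chandra isomorphism, $f$ corresponds to a central element of $U(\mathfrak k)$ with symbol $f_j$. This element acts on $E_c$ by $f(\rho_c)$, so $\gamma$ maps it to $\operatorname{ev}f$. Thus
$$q^{-1}(\operatorname{ev}f)=\lambda(f_j)+\text{terms of degree}<2j.\tag{13}$$
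Since $\mathcal A$ is graded, it contains $\lambda(S(\mathfrak k)^{\mathfrak k})$. By (C) and (1), both spaces have dimension $|\mathcal C|$, so they are equal. In particular $\mathcal A$ is a subalgebra.

Induction using (13) shows that $\operatorname{ev}$ maps the polynomials of degree at most $j$ onto $q(\mathcal A^{\le2j})$. Its kernel contains $I_\rho$. By Chevalley's theorem, $\mathbb C[\mathfrak t^*]^{W_{\mathfrak k}}$ is free of rank $|\mathcal C|$ over $\mathbb C[\mathfrak t^*]^W$, so $I_\rho$ has codimension $|\mathcal C|$. As in [CNP, CGKP1], we get a filtered isomorphism
$$\mathbb C[\mathfrak t^*]^{W_{\mathfrak k}}/I_\rho\cong q(\mathcal A).\tag{14}$$

**The primitives.** Call an invariant *decomposable* if it lies in the square of the augmentation ideal. The odd decomposables of $(\wedge\mathfrak p)^{\mathfrak k}$ are spanned by the $\phi_I\wedge\eta$ with $|I|$ odd and either $|I|\ge3$ or $\deg\eta>0$. By (2) and (12), these are orthogonal to $P'$. So $P'$ is exactly the space of odd invariants orthogonal to the decomposables.

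The projection $(\wedge\mathfrak g)^{\mathfrak g}\to(\wedge\mathfrak p)^{\mathfrak k}$ is the adjoint of the averaging homomorphism in (C). That homomorphism preserves decomposables. Since $P(\mathfrak g)$ is odd and orthogonal to the decomposables, we get $P(\mathfrak p)\subset P'$.

The adjoint of a map is injective on the image of that map. So the projection is injective on $P^-$, which has dimension $\dim\mathfrak a=\dim P'$. Hence $P(\mathfrak p)=P'$.

This proves (a). By (2), $\tilde B(\phi_i,\phi_j)=\delta_{ij}$. So (12) says that $q$ is the tensor product of the Chevalley map of $(P(\mathfrak p),\tilde B)$ with $q|_{\mathcal A}$. This is (c). Together with (14), it also gives (b) for $K=K_0$.

**Disconnected $K$.** Since $G$ is connected, it fixes $P(\mathfrak g)$ pointwise. So $K$ fixes $P(\mathfrak p)$ pointwise. Every component of $K$ contains an element normalizing $\mathfrak t$ and $\Delta_{\mathfrak k}^+$. Therefore (14) is equivariant, with $K/K_0$ acting on the left side through $W_K/W_{\mathfrak k}$. Taking invariants under this finite group proves (b). ∎

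## 6. The idempotents

### Proof of Theorem C(a)

By (13) and Theorem A, $\operatorname{ev}f$ is a sum of eigenvectors of $L/2$ with eigenvalues in $\{0,\dots,j\}$. The component with eigenvalue $j$ is $q(\lambda(f))$. The polynomial $\binom{x}{j}$ vanishes at $0,\dots,j-1$ and equals $1$ at $j$. This gives the first formula.

By (2), $\tau(\pi_cF)=\mu_cF(c)$ for $F\in\mathbb C^{\mathcal C}$. So $\tilde B$ is nondegenerate on $\mathcal A$. As distinct degrees are orthogonal, a homogeneous orthonormal basis exists. Expanding $q^{-1}(\pi_c)\in\mathcal A$ in this basis gives the second formula. ∎

### Proof of Theorem C(b)

Here $\mathfrak a=0$ and $\mathfrak p=\mathfrak p^+\oplus\mathfrak p^-$ as $K$-modules. Let $z_\beta$, for $\beta\in\Phi$, be unit root vectors spanning $\mathfrak p^+$. With $\iota$ denoting contraction by $B$, our normalization is
$$\omega_\beta=\tfrac12z_\beta^*\wedge z_\beta,\qquad\omega=\sum_{\beta\in\Phi}\omega_\beta,\qquad\Lambda=2\sum_{\beta\in\Phi}\iota(z_\beta^*)\iota(z_\beta).$$
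Both $\omega$ and $\Lambda$ are $K$-invariant.

Put $\Phi_c=\Phi\setminus c$. We use Kostant's description of the Schubert classes [Ko61, Ko63]. The vectors $\bigwedge_{\beta\in\Phi_c}z_\beta$ generate the pairwise inequivalent simple summands $V_c$ of $\wedge\mathfrak p^+$. The invariant line in $V_c^*\wedge V_c$ is spanned by the Schubert class indexed by $c$. Hence
$$\sigma_c:=\dim E_c\cdot\operatorname{Av}\Bigl(\prod_{\beta\in\Phi_c}\omega_\beta\Bigr)$$
is a multiple of that class.

On squarefree monomials in the $\omega_\beta$, the operator $\Lambda$ acts as $\sum\partial/\partial\omega_\beta$. So $e^{\Lambda/2}$ substitutes $\omega_\beta+\frac12$ for $\omega_\beta$. Since $e^{-\omega}=\prod(1-\omega_\beta)$ and $\omega_\beta^2=0$,
$$e^{\Lambda/2}\Bigl(e^{-\omega}\wedge\prod_{\beta\in\Phi_c}\omega_\beta\Bigr)=\prod_{\beta\in\Phi_c}\bigl(\tfrac12+\omega_\beta\bigr)\prod_{\beta\in\Phi\setminus\Phi_c}\bigl(\tfrac12-\omega_\beta\bigr)=q^{-1}(\epsilon_c).$$
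Averaging and using (2) gives the stated formula for $q^{-1}(\pi_c)$.

Finally, sum this formula over $c$. Since $\sum\pi_c=1$ and $\Lambda1=0$, we get $\sum\sigma_c=e^\omega$. So the $\sigma_c$ are normalized as in the statement. ∎

### Grassmannians

Let $0<k<n$, and consider the following spaces. The numbers $x_1>\dots>x_n$ are the coordinates of the half sum of positive roots.

| $G/K$ | $x_i$ | $z_i$ |
|---|---|---|
| $U(n)/U(k)\times U(n-k)$ | $\frac{n+1}2-i$ | $x_i$ |
| $Sp(n)/Sp(k)\times Sp(n-k)$ | $n+1-i$ | $x_i^2$ |
| $SO(m_1+m_2)/S(O(m_1)\times O(m_2))$ | $\frac{m_1+m_2}2-i$ | $x_i^2$ |

In the last row, $(m_1,m_2)$ is $(2k,2n-2k)$, $(2k,2n-2k+1)$ or $(2k+1,2n-2k+1)$.

Let $s_\kappa$ be the Schur polynomial in the first $k$ coordinates (first row) or in their squares (other rows). By [CNP, §4], the $\lambda(s_\kappa)$ with $\kappa$ inside the $k\times(n-k)$ box form a basis of $\mathcal A^K$.

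The minimal idempotents $\pi_I$ of $q(\mathcal A^K)$ correspond to the $W_K$-orbits in $W\rho_c$. They are indexed by the $k$-subsets $I\subset\{1,\dots,n\}$, recording which $z_i$ occur in the first $k$ places.

Put $w_i=\prod_{j\ne i}|z_i-z_j|^{-1}$, with an extra factor $x_i^{-1}$ when $(m_1,m_2)=(2k,2n-2k+1)$. Let $\mathsf K_0,\dots,\mathsf K_{n-1}$ be the monic orthogonal polynomials for the measure $\sum w_i\delta_{z_i}$, with squared norms $g_j$. In the first row these are the symmetric Krawtchouk polynomials. Define
$$V_I=\prod_{i<j\text{ in }I}(z_i-z_j),\qquad w_I=\prod_{i\in I}w_i,\qquad g_\kappa=\prod_{j=1}^kg_{\kappa_j+k-j},$$
$$F_\kappa(I)=V_I^{-1}\det\bigl(\mathsf K_{\kappa_j+k-j}(z_i)\bigr)_{i\in I,\ 1\le j\le k}.$$

**Theorem D.** *With $\kappa$ ranging over the $k\times(n-k)$ box,*
$$q(\lambda(s_\kappa))=\sum_IF_\kappa(I)\,\pi_I,\qquad q^{-1}(\pi_I)=V_I^2w_I\sum_\kappa\frac{F_\kappa(I)}{g_\kappa}\,\lambda(s_\kappa).$$

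*Proof.* By (2) and Weyl's dimension formula, $\tau(\pi_I)$ is a constant times $V_IV_{I^c}$. When $(m_1,m_2)=(2k,2n-2k+1)$ there is an extra factor $\prod_{i\notin I}x_i$. Up to constants independent of $I$,
$$V_IV_{I^c}\ \propto\prod_{i\in I,\,j\notin I}|z_i-z_j|^{-1}=V_I^2\prod_{i\in I}\prod_{j\ne i}|z_i-z_j|^{-1}.$$
So $\tau(\pi_I)\propto V_I^2w_I$ in all cases. The Cauchy–Binet formula gives
$$\sum_IV_I^2w_I\,F_\kappa(I)F_{\kappa'}(I)=\delta_{\kappa\kappa'}\,g_\kappa.\tag{15}$$
Thus the elements $F_\kappa=\sum_I F_\kappa(I)\pi_I$ are pairwise orthogonal.

Each $F_\kappa$ is $\operatorname{ev}$ of an invariant polynomial with top term $s_\kappa$. By (13), $F_\kappa=q(\lambda(s_\kappa))+\text{lower terms}$. By triangularity, the $F_{\kappa'}$ with $|\kappa'|<|\kappa|$ span all elements of $q(\mathcal A^K)$ of lower degree. Since $F_\kappa$ is orthogonal to them, its lower terms vanish.

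This is the first formula. Inverting it by (15) gives the second. ∎

## 7. The pair $(\mathfrak e_6,\mathfrak{sp}_8)$

Here $\dim\mathfrak p=42$ and $\dim\mathfrak a=2$. In Bourbaki's numbering, $\mathfrak a$ has the basis $\alpha_1-\alpha_6,\ \alpha_3-\alpha_5$. In this basis
$$Q_c|_{\mathfrak a}=\begin{pmatrix}32&-16\\-30&60\end{pmatrix},$$
with eigenvalues $20$ and $72$. So $M$ has eigenvalues $9$ and $17$.

In the standard coordinates for $\mathfrak{sp}_8$, the nonzero weights of $\mathfrak p$ are $\pm e_i\pm e_j$ ($i\neq j$) and $(\pm1,\pm1,\pm1,\pm1)$. There are three chambers, with
$$\rho_c=(11,5,3,1),\quad(10,6,4,2),\quad(9,7,5,1).$$
The product formula for $r_c(\beta)$ gives
$$L=\begin{pmatrix}8&-8&0\\-\frac{11}4&8&-\frac{21}4\\0&-8&8\end{pmatrix}.$$
This agrees with (9), which reads $42=(9+17)+2\cdot8$.

The eigenvectors of $L$ are $1$, $y=(21,0,-11)$ and $z=(1,-1,1)$, of degrees $0$, $8$ and $16$. Therefore
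$$\mathrm{Cl}(\mathfrak p)^{\mathfrak k}=\mathrm{Cl}(\phi_9,\phi_{17})\otimes\mathbb C[y]/\bigl(y(y-21)(y+11)\bigr),$$
where $\phi_9,\phi_{17}$ are anticommuting primitives of degrees $9$ and $17$, each of square $1$. The remaining Clifford products of homogeneous elements are determined by
$$y^2=\tfrac{231}2(1+z)+10y,\qquad yz=y,\qquad z^2=1 .$$
The three idempotents are
$$\tfrac{11}{64}(1+z)+\tfrac1{32}y,\qquad\tfrac12(1-z),\qquad\tfrac{21}{64}(1+z)-\tfrac1{32}y .$$
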